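\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nab}{\overline{\nabla}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\pagestyle{plain}

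\title[Dynamical stability and generalized Lagrangian MCF]{Dynamical stability of $f$-minimal Lagrangians under generalized Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when the generalized Lagrangian mean curvature flow in a Fano manifold converges near a compact $f$-minimal Lagrangian $L_0$. We first show that Hamiltonian stability is not sufficient: a Hamiltonian stable minimal Lagrangian in $\C P^7$ has arbitrarily small essential Hamiltonian deformations which become singular in finite time. This contradicts the theorems stated by H.~Li and by Kajigaya--Kunikawa for the borderline value of the first eigenvalue. We then prove that nearby flows converge at a uniform exponential rate if and only if $L_0$ is Hamiltonian $f$-stable and integrable. For real analytic data, in particular in K\"ahler--Einstein manifolds, $L_0$ is dynamically stable if and only if it locally minimizes the weighted volume in its Hamiltonian class. The initial Lagrangians, which have exact mean curvature form, need only lie in a thin tube around $L_0$ and satisfy a bound on density ratios. This bound is optimal in dimensions one and two.
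\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a K\"ahler--Einstein manifold of complex dimension $n$ with Einstein constant $C>0$. Minimal Lagrangian submanifolds of $M$ are often unstable for the volume functional, and Oh \cite{Oh} proposed to test them against Hamiltonian deformations only. He showed that a compact minimal Lagrangian is stable in this sense exactly when the first nonzero eigenvalue of its Laplacian satisfies $\lambda_1\geq C$. The equality case is the important one. Killing fields which move the Lagrangian produce eigenfunctions with eigenvalue $C$, so that in $\C P^n$ the strict inequality never holds.

The dynamical counterpart of this notion concerns the mean curvature flow. The flow preserves the Lagrangian condition by a theorem of Smoczyk \cite{Smo}, and it is a Hamiltonian deformation when the mean curvature form is exact. Behrndt \cite{Beh} extended it to K\"ahler manifolds whose Ricci form satisfies $\rho=C\omega+ndd^cf$, a class which contains all Fano manifolds with $\omega\in2\pi c_1(M)$. His \emph{generalized Lagrangian mean curvature flow} (GLMCF) decreases a weighted volume $\Vol_f$, whose critical points are called \emph{$f$-minimal}.

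H.~Li \cite{Li} for $f=0$, and Kajigaya--Kunikawa \cite{KK} in general, gave two convergence results for this flow. The first, \cite[Theorem 1.2]{Li} and \cite[Theorem 6.1]{KK}, assumes a gap $\lambda_1\geq C+\delta$, bounds on the volume and the second fundamental form, and an exact mean curvature form which is small in $L^2$. The second, \cite[Theorem 1.4]{Li} and \cite[Theorem 7.4]{KK}, concerns an $f$-minimal Lagrangian with $\lambda_1=C$. It asserts exponential convergence from small \emph{essential} Hamiltonian deformations, namely those with positive second variation. (We use the numbering of the arXiv versions.)

Later work has mostly dealt with other situations. Tsai--Wang \cite{TW} and Lotay--Schulze \cite{LS} treated strongly stable minimal submanifolds. Lee--Tsai \cite{LT} proved stability under $C^1$-small Hamiltonian perturbations in K\"ahler--Einstein manifolds with $C\leq0$. They point out that $C^0$-smallness alone is not enough, by the examples of Neves \cite{Nev2}. For $C>0$, Fujihara--Kajigaya--Wood \cite{FKW} obtained convergence without a smallness assumption for certain flows of cohomogeneity one. The purpose of the present paper is to settle the local problem for $C>0$, without symmetry and without an eigenvalue gap.

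Our first result is that the second of the two convergence statements above is false. The projective space $\C P^7$ contains an embedded, homogeneous, Hamiltonian stable minimal Lagrangian with an essential Hamiltonian deformation $\phi_s$ such that the flow from $\phi_s$ becomes singular in finite time for every small $s>0$ (Theorem \ref{counter}). The results with an eigenvalue gap are not affected.

Our main result gives the correct conditions, and shows that they are also necessary. Let $L_0$ be a compact $f$-minimal Lagrangian, and let $E$ be the eigenspace of its weighted Laplacian for the eigenvalue $C$. We call $L_0$ \emph{integrable} if the nearby $f$-minimal Lagrangians form a manifold of dimension $\dim E$. We prove the following (Theorem \ref{main}).
\begin{enumerate}
\item For any smooth $f$, the nearby flows stay close to $L_0$ and converge at a uniform exponential rate if and only if $L_0$ is Hamiltonian $f$-stable and integrable.
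\item Suppose that $e^{2f}g$ is real analytic, as it is in the K\"ahler--Einstein case. Then the nearby flows stay close to $L_0$ and converge if and only if $L_0$ locally minimizes $\Vol_f$ in its Hamiltonian class.
\item In the analytic case, if $L_0$ is such a minimizer but is not integrable, then some flow converges to $L_0$ no faster than $1/t$.
\end{enumerate}
No essentiality is assumed. The necessity statements use only $C^\infty$-small Hamiltonian deformations, whereas convergence holds for a much larger class of initial data. The initial Lagrangian must have exact generalized mean curvature form, lie in a thin tube around $L_0$, and have density ratios at most some $\Theta<\Theta_n$ below a fixed scale. Here $\Theta_1=\Theta_2=2$, and $\Theta_n\geq2/\sqrt e$ for all $n$. It need not be a graph, and no bound on its curvature is required. In particular all $C^1$-small Hamiltonian deformations are allowed. For $C>0$, the same density condition can replace the curvature bound in the first result of Li and Kajigaya--Kunikawa (Theorem \ref{uniform}).

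We also show that the hypotheses are needed (Theorem \ref{sharp}). Statement (2) fails for some smooth weight, and in no dimension can $\Theta_n$ be replaced by a number larger than $2$. Thus the density bound is optimal for $n\leq2$. For $n\geq3$ we do not determine the best constant, which lies in $[\Theta_n,2]$.

Several ideas come from earlier work. The analytic case uses Simon's inequality \cite{Sim}, which was applied to GLMCF in \cite{FKW}. Criteria of type (2) are known for gradient systems \cite{AK} and for the Ricci flow \cite{HM}. The link between non-integrability and slow convergence goes back to Adams--Simon \cite{AS}; see also \cite{CCR}. The closest precedent for our counterexample is due to Evans--Lotay--Schulze \cite{ELS}, who showed that the self-shrinking Clifford torus in $\C^2$ is unstable under small Hamiltonian perturbations. Our curvature estimate combines White's regularity theorem \cite{Whi} with Neves' observation \cite{Nev1} that zero-Maslov tangent flows are minimal.

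Section 2 introduces the notions of stability, and Section 3 contains the counterexample. In Section 4 we study the flow of Lagrangian graphs, and in Section 5 we show that our initial data become graphs after a short time. The convergence results are proved in Sections 6 and 7, and their sharpness in Section 8.

\section{Stabilities for $f$-minimal Lagrangian submanifolds}

In this section, we fix notation and define the properties that we shall compare.

\subsection{Weighted volume and the flow}
Throughout, $(M,\omega,J)$ is a K\"ahler manifold of complex dimension $n$ with metric $g$, not necessarily compact, such that
\begin{equation}\label{almE}
\rho=C\omega+ndd^cf,\qquad C>0,\quad f\in C^\infty(M).
\end{equation}
The letter $c$ denotes positive constants which may change from line to line. For a compact immersed Lagrangian $\Gamma$ with second fundamental form $B$ and mean curvature vector $H$, put
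\[
d\mu_f=e^{nf}d\mu,\qquad \Vol_f(\Gamma)=\int_\Gamma d\mu_f,\qquad K=H-n(\Nab f)^\perp .
\]
All compact Lagrangians are without boundary. We write $\alpha_V=(i_V\omega)|_\Gamma$ for a vector field $V$ along $\Gamma$, and $\|K\|^2=\int_\Gamma|K|^2d\mu_f$. The form $\alpha_K$ is closed. As in \cite{KK}, $\Gamma$ is called \emph{exact} if $\alpha_K=d\theta$ for a function $\theta$, and \emph{$f$-minimal} if $K=0$.

GLMCF is the equation $\p_tF=K$. We use the following basic facts from \cite{Beh} and \cite[Sections 4 and 5]{KK}. The flow preserves the class of exact Lagrangians, and $\theta$ can be chosen so that
\begin{equation}\label{evol}
\p_t\,d\mu_f=-|K|^2d\mu_f,\qquad \p_t\theta=\Delta_f\theta+C\theta,
\end{equation}
where $\Delta_f=\Delta+n\,g(\nabla f,\nabla\,\cdot\,)$. If a solution stays in a compact set and $|B|$ is bounded, then all derivatives of $B$ satisfy interior estimates in time, and the solution can be continued.

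\subsection{Lagrangian graphs}
Let $\phi_0:L\to M$ be an $f$-minimal Lagrangian immersion of a compact connected manifold. By Weinstein's theorem, $\phi_0$ extends to a local symplectomorphism from a disc bundle $U\subset T^*L$ into $M$. Here $\omega=d\lambda$ on $U$, with $\lambda$ the tautological form. We pull back $g,J,f$ and work in $U$. We write $L_0$ for the zero section, $U_\epsilon$ for its open $\epsilon$-neighbourhood, and $L_u$ for the graph of $du$. If $\phi_0$ is an embedding, $U_\epsilon$ is an ordinary tube in $M$.

The following description is standard; compare \cite[Section 2]{LT} for $f=0$.

\begin{lemma}\label{graph}
There is a smooth function $\vartheta$ with $\vartheta(x,0,0)=0$ such that, on the graph of any $C^1$-small closed $1$-form $\xi$,
\[
\alpha_K=d\big(\vartheta(x,\xi,\nabla\xi)\big)+C\xi .
\]
In particular, the graph is exact if and only if $\xi$ is an exact form.
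\end{lemma}

\begin{proof}
The tangent planes of a Lagrangian $\Gamma$ define a unit section $\Omega_\Gamma^2$ of the square of the canonical bundle along $\Gamma$. By \cite[Section 2.4]{KK}, this bundle has a unitary connection $\widetilde\nabla$ of curvature $2\sqrt{-1}\,C\omega$ such that $\widetilde\nabla\Omega^2_\Gamma=2\sqrt{-1}\,\alpha_K\otimes\Omega_\Gamma^2$. The connection $\widetilde\nabla-2\sqrt{-1}\,C\lambda$ on $U$ is flat, and $\Omega_{L_0}^2$ is parallel for it. Hence $\Omega_{L_0}^2$ extends to a parallel unit section $\Omega^2$ on $U$. On a $C^1$-small graph $\Gamma$, define the small function $\vartheta$ by $\Omega_\Gamma^2=e^{2\sqrt{-1}\vartheta}\Omega^2$, and differentiate.
\end{proof}

Fix an integer $l>n/2+4$. Let $X$ be the space of functions in $H^l(L)$ with $d\mu_f$-mean zero on $L_0$, normed by $\|u\|_X=\|(-\Delta_f)^{l/2}u\|_{L^2}$. Potentials of graphs are always normalized to have mean zero. For small $u\in X$ put
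\[
\cE(u)=\Vol_f(L_u)-\Vol_f(L_0),
\]
and let $\cG(u)$ be $\vartheta(x,du,\nabla^2u)+Cu$ minus its mean. Then $\alpha_K=d\cG(u)$ on $L_u$. The variation formulas of \cite[Section 2.2]{KK} read
\begin{equation}\label{lin}
D\cG(0)=\cA:=\Delta_f+C,\qquad
D^2\cE(0)(w,w)=\int_{L_0}\big\{(\Delta_fw)^2-C|\nabla w|^2\big\}d\mu_f .
\end{equation}
The Lagrangian $L_0$ is \emph{Hamiltonian $f$-stable} if this quadratic form is nonnegative. Equivalently, the first nonzero eigenvalue of $-\Delta_f$ satisfies $\lambda_1\geq C$.

Let $E=\ker\cA$. By the implicit function theorem, the set $Z=\{u\in X:\cG(u)\in E\}$ is, near $0$, the graph of a smooth map from a neighbourhood of $0$ in $E$ to $E^\perp$. Its elements are smooth functions, and it contains every small $u$ for which $L_u$ is $f$-minimal.

\begin{definition}
\begin{enumerate}
\item $L_0$ is \emph{locally minimizing} if $\cE\geq0$ on a $C^\infty$-neighbourhood of $0$.
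\item $L_0$ is \emph{integrable} if $\cG$ vanishes on a neighbourhood of $0$ in $Z$. Equivalently, the nearby $f$-minimal graphs form a manifold of dimension $\dim E$.
\end{enumerate}
\end{definition}

\begin{example}
If $\lambda_1>C$, then $E=0$ and $L_0$ is integrable. It is also integrable if every element of $E$ is induced by a holomorphic Killing field preserving $f$. This is the case for $\R P^n$ and the Clifford torus in $\C P^n$. It is also the case for the tori $T^n_{\bf a}$ in weighted projective spaces of \cite[Section 3]{KK}, where $E$ is spanned by the real and imaginary parts of the Killing potentials $z^i\bar z^j$ with $i\neq j$ and $a_i=a_j$.
\end{example}

\subsection{Density ratios and dynamical stability}
Let $\omega_n$ be the volume of the unit ball of $\R^n$. A compact immersed Lagrangian $\Gamma$, in $U$ or in $M$, is called \emph{$(\Theta,r)$-admissible} if it is exact and
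\[
\Vol(\Gamma\cap B_s(x))\leq\Theta\,\omega_ns^n\qquad\text{for all ambient balls $B_s(x)$ with $s\leq r$}.
\]
Volumes are counted with multiplicity. If $\Theta>1$ and $r$ is small, then $L_u$ is $(\Theta,r)$-admissible for every $C^2$-small smooth $u$.

Let $\Theta_n$ be the infimum of the set consisting of $2$ and of the ratios $\Vol(\Sigma)/\Vol(S^{m-1})$. Here $3\leq m\leq n$, and $\Sigma\subset S^{2m-1}$ is any compact connected embedded minimal Legendrian which is not totally geodesic. Thus $\Theta_1=\Theta_2=2$.

\begin{lemma}
We have $2/\sqrt e\leq\Theta_n\leq2$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be as above, with volume ratio $\Theta$. Suppose that a linear function $\langle\cdot,v\rangle$, $v\neq0$, vanishes on $\Sigma$. Then $Jv$ is everywhere tangent to the Lagrangian cone over $\Sigma$. The cone is therefore invariant under translation along $Jv$, hence smooth at its vertex, hence flat. This is excluded, so the linear functions give $2m$ independent eigenfunctions with eigenvalue $m-1$.

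By Cheng--Li--Yau \cite{CLY}, the heat kernel of a compact minimal submanifold of the unit sphere is bounded on the diagonal by that of the unit sphere of the same dimension. Taking traces and writing $z=e^{-(m-1)t}$, we get
\[
1+2mz\leq\Theta\sum_{k\geq0}N_k\,z^{k+\frac{k(k-1)}{m-1}},\qquad
N_k\leq\binom{m+k-1}{k}\leq\frac{m^k}{k!}\,e^{\frac{k(k-1)}{2m}},
\]
where $N_k$ is the dimension of the space of spherical harmonics of degree $k$. For $z=1/(2m)<1/e$, this gives $2\leq\Theta e^{1/2}$.
\end{proof}

\begin{definition}\label{dyn}
\begin{enumerate}
\item $L_0$ is \emph{dynamically stable} if for all $\Theta<\Theta_n$, $r>0$ and $\eta>0$ there is $\epsilon>0$ with the following property. GLMCF from any $(\Theta,r)$-admissible Lagrangian contained in $U_\epsilon$ exists smoothly for all time, stays in $U_\eta$, and converges smoothly to an $f$-minimal Lagrangian $L_{u_\infty}$.
\item $L_0$ is \emph{exponentially stable} if in addition there is $\beta>0$ such that, for small $\epsilon$, all these flows converge at the rate $O(e^{-\beta t})$ in every $C^k$.
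\item $L_0$ is \emph{dynamically unstable} if there are $\eta>0$ and $u_j\to0$ in $C^\infty$ such that the flow from each $L_{u_j}$ leaves $U_\eta$.
\end{enumerate}
\end{definition}

\section{Example: A Hamiltonian stable Lagrangian in $\C P^7$}

In this section $f=0$, and $\C P^7$ has the Fubini--Study metric of holomorphic sectional curvature $4$, so that $C=16$. Let $S^3\subset\R^4\subset\C^4$ be the real unit sphere, and put
\[
L_0=\big\{[e^{\sqrt{-1}x}a:b]\ ;\ x\in\R,\ a,b\in S^3\big\}\subset P(\C^4\oplus\C^4).
\]

\begin{theorem}\label{counter}
$L_0$ is a compact embedded minimal Lagrangian with $\lambda_1=C$. It has a smooth Hamiltonian deformation $\phi_s$, $|s|<1$, with $\frac{d^2}{ds^2}\big|_{s=0}\Vol(\phi_s)>0$, such that for every $0<s<1$ the second fundamental form of the mean curvature flow from $\phi_s$ blows up in finite time.
\end{theorem}

The proof occupies the next two subsections.

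\subsection{Reduction to a curve}
Define $\Psi(x,y,a,b)=[e^{y+\sqrt{-1}x}a:b]$. The tangent spaces of the two spheres are Hermitian orthogonal to $(a,0)$ and $(0,b)$. Hence
\begin{equation}\label{metric}
\begin{aligned}
\Psi^*g&=\frac{dx^2+dy^2}{4\cosh^2y}+\frac{e^{y}}{2\cosh y}|da|^2+\frac{e^{-y}}{2\cosh y}|db|^2,\\
\Psi^*\omega&=\frac{dy\wedge dx}{4\cosh^2y}.
\end{aligned}
\end{equation}
A $\pi$-periodic function $y(x)$ therefore defines an embedded Lagrangian $\Gamma_y$, and $y=0$ gives $L_0$. It is the quotient of $(\R/2\pi\Z)\times S^3\times S^3$ by
\begin{equation}\label{quot}
(x,a,b)\sim(x+\pi,-a,b)\sim(x,-a,-b),
\end{equation}
and its volume is a constant multiple of $\int(\cosh y)^{-4}\sqrt{1+y_x^2}\,dx$.

The group $SO(4)\times SO(4)$ preserves $\Gamma_y$, and $H$ is fixed by the isotropy subgroup $SO(3)\times SO(3)$. So $H$ is a multiple of the unit normal $\nu=2\cosh y\,(\p_y-y_x\p_x)/\sqrt{1+y_x^2}$, with a coefficient depending only on $x$. The first variation formula gives
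\[
H=\frac{2\cosh y}{\sqrt{1+y_x^2}}\,\cP(y)\,\nu,\qquad \cP(y):=\frac{y_{xx}}{1+y_x^2}+4\tanh y .
\]
Thus $L_0$ is minimal, and the mean curvature flow of $\Gamma_y$ is given by
\begin{equation}\label{curve}
y_t=4\cosh^2y\ \cP(y).
\end{equation}

By \eqref{metric} and \eqref{quot}, the eigenvalues of $L_0$ are
\[
4k^2+2p(p+2)+2q(q+2),\qquad k,p,q\in\Z_{\geq0},\quad k\equiv p\equiv q\pmod 2 .
\]
The least nonzero one is $16=C$. Define $\phi_s$ by
\begin{equation}\label{initial}
\tanh y=s\sin^32x .
\end{equation}
Its variation field satisfies $\alpha_V=\frac14\sin^32x\,dx=du$ for all $s$, where
\[
u=-\tfrac3{32}\cos2x+\tfrac1{96}\cos6x .
\]
So $\phi_s$ is Hamiltonian. The two terms of $u$ have eigenvalues $16$ and $144$, and the second variation is positive by \eqref{lin}.

\subsection{Formation of a singularity}
Fix $0<s<1$, and let $y$ be the maximal solution of \eqref{curve} with initial value \eqref{initial}, defined for $0\leq t<T$. It remains odd and $\pi$-periodic. Hence it vanishes at both ends of $I=[0,\pi/2]$. All comparisons below are made on $I$.

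\begin{lemma}
We have $T<\infty$.
\end{lemma}

\begin{proof}
Suppose $T=\infty$. For $A>0$ define $w_A$ by $\sinh2w_A=A\sin2x$. Differentiating twice gives $w_A''=-2(1+w_A'^2)\tanh2w_A$. Hence
\[
\cP(w_A)=4\tanh w_A-2\tanh2w_A>0
\]
in the interior of $I$, and $w_A$ is a strict subsolution. Put
\[
A_*=\sup\{A>0\ ;\ y(\cdot,t)\geq w_A\text{ for some }t\}.
\]
By the strong maximum principle and Hopf's lemma, $y(\cdot,1)$ is positive inside $I$ and has nonzero derivative at the ends. So the set above is nonempty.

Assume $A_*<\infty$, and let $y^A$ be the solution with initial value $w_A$. For a small $t_0>0$, the difference $y^{A_*}(\cdot,t_0)-w_{A_*}$ is likewise positive inside $I$ with nonzero derivative at the ends. By continuous dependence in $C^1$, there is $\delta>0$ with $y^{A_*-\delta}(\cdot,t_0)\geq w_{A_*+\delta}$. Since $y\geq w_{A_*-\delta}$ at some time, the comparison principle gives $y\geq w_{A_*+\delta}$ at a later time. This is a contradiction, so $A_*=\infty$.

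Consequently $m(t)=\int_I\tanh y\,dx$ exceeds $\pi/4$ at some time. By \eqref{curve},
\[
m'=4\big[\arctan y_x\big]_0^{\pi/2}+16m\geq16\Big(m-\frac\pi4\Big).
\]
So $m$ is unbounded, although $m<\pi/2$ by definition.
\end{proof}

Suppose that $y$ is bounded on $[0,T)$. At a spatial critical point of $v=y_x$, equation \eqref{curve} gives
\[
v_t=\frac{4\cosh^2y}{1+v^2}\,v_{xx}+16\cosh(2y)\,v .
\]
Thus $y_x$ is bounded by the maximum principle. Then \eqref{curve} is uniformly parabolic and $y$ extends beyond $T$, which is impossible. Hence $\max y(\cdot,t)$ is unbounded as $t\to T$. At a maximum point of $y$, \eqref{metric} shows that the principal curvature of $\Gamma_y$ with respect to $\nu$ along the second sphere has absolute value
\[
\Big|\cosh y\ \p_y\log\frac{e^{-y}}{2\cosh y}\Big|=e^y .
\]
So $|B|$ is unbounded, and Theorem \ref{counter} is proved.

\begin{remark}
The same argument works in the quadric $Q_4=\{2z_1z_2=z_3^2+\dots+z_6^2\}\subset\C P^5$, where $C=8$. Take $\Psi=[e^{y+\sqrt{-1}x}:e^{-y-\sqrt{-1}x}:\sqrt2\,a]$, so that $\Psi^*g=(dx^2+dy^2+|da|^2)/(2\cosh^2y)$. The flow is \eqref{curve} at half speed. Now $L_0$ is the totally geodesic $(S^1\times S^3)/\Z_2$, with eigenvalues $2k^2+2p(p+2)$ for $k\equiv p\pmod2$; its Hamiltonian stability is known, see \cite{MO}. Products with equators of round spheres give K\"ahler--Einstein counterexamples in every dimension $n\geq4$.
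\end{remark}

\begin{remark}
The proofs of \cite[Theorem 1.4]{Li} and \cite[Theorem 7.4]{KK} rely on a spectral gap for $\theta$ which is claimed to persist for all time; see \cite[Lemma 7.3]{KK}. Informally, essentiality provides such a gap at $t=0$ only. The component of $\theta$ orthogonal to $E$ then decays, while its component in $E$ need not.
\end{remark}

\section{Generalized Lagrangian mean curvature flow of graphs}

We return to a general $L_0$. Since $\omega=d\lambda$, the variation field of a family $L_{u(t)}$ satisfies $\alpha_V=d\,\p_tu$. So, up to reparametrization, GLMCF of small graphs is the scalar parabolic equation
\begin{equation}\label{scalar}
\p_tu=\cG(u),\qquad\text{and then}\qquad\frac d{dt}\cE(u)=-\|K\|^2 .
\end{equation}

\subsection{The time-one map}
We recall the standard consequences of the implicit function theorem and parabolic regularity. For small initial data in $X$, equation \eqref{scalar} has a unique solution on $[0,1]$. It depends smoothly on the data as an element of $C([0,1],X)$, and it is smooth for $t>0$. The map $S:u(0)\mapsto u(1)$ satisfies $S(0)=0$ and $DS(0)=e^{\cA}$, and $S(u)\to0$ in $C^\infty$ as $u\to0$ in $X$. By \eqref{scalar}, its fixed points are exactly the $f$-minimal graphs.

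\begin{lemma}\label{center}
Suppose that $L_0$ is Hamiltonian $f$-stable but not integrable. Then there is a $C^2$ submanifold $W\subset X$ through $0$, with $T_0W=E$, such that $S$ restricts near $0$ to a local diffeomorphism of $W$ with derivative the identity at $0$. Moreover, there are $u_j\in W$ with $u_j\to0$ and $S(u_j)\neq u_j$.
\end{lemma}

\begin{proof}
The operator $DS(0)$ is the identity on the finite-dimensional space $E$ and has norm less than $1$ on $E^\perp$. For such a smooth map, the center manifold theorem \cite[Section 2]{MM} provides a locally invariant $C^2$ submanifold $W$ with $T_0W=E$. If $S$ fixed all points of $W$ near $0$, then $W\subset Z$ near $0$. Both are graphs over a neighbourhood of $0$ in $E$, so they would coincide, and $L_0$ would be integrable.
\end{proof}

Since $W$ is tangent to a finite-dimensional space, the quantities $\|u\|_X$, $\|du\|_{L^2}$ and $\|du\|_{C^0}$ are comparable for small $u\in W$.

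\subsection{Gradient inequalities}

\begin{lemma}\label{loj}
In each of the following cases there is a ball $\cB\subset X$ about $0$ on which
\begin{equation}\label{LS}
|\cE(u)|^{1-\sigma}\leq c\,\|K\|.
\end{equation}
\begin{enumerate}
\item The metric $e^{2f}g$ is real analytic. Here $\sigma$ is some number in $(0,1/2)$. If $L_0$ is locally minimizing, then also $\cE\geq0$ on $\cB$.
\item $L_0$ is Hamiltonian $f$-stable and integrable. Here $\sigma=1/2$, and $\cE\geq0$ on $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functional $\Vol_f$ is the volume for $e^{2f}g$. So \eqref{LS} is Simon's inequality \cite[Theorem 3]{Sim}, which holds for all $C^{2,\alpha}$-small normal graphs over a compact minimal submanifold of an analytic Riemannian manifold. If $L_0$ is locally minimizing, then $\cE(u)\geq\cE(S(u))\geq0$ for all small $u\in X$.

(2) Write a small $u$ as $z+w$, with $z\in Z$ and $w\in E^\perp$ both small. The points of $Z$ near $0$ are critical points of $\cE$, so $\cE(z)=0$, $D\cE(z)=0$ and $\cG(z)=0$. The integrand of $\cE$ and the function $\vartheta$ depend smoothly on $(x,du,\nabla^2u)$, and $X\subset C^2$. Hence, as $u\to0$ in $X$, Taylor's formula gives
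\[
\cE(u)=\tfrac12D^2\cE(0)(w,w)+o(1)\|w\|_{H^2}^2,\qquad \|\cG(u)-\cA w\|_{L^2}=o(1)\|w\|_{H^2}.
\]
On $E^\perp\subset X$ all eigenvalues of $-\Delta_f$ exceed $C$. By \eqref{lin}, $\cE(u)$ and $\|\cG(u)\|_{L^2}^2$ are therefore both comparable to $\|w\|_{H^2}^2$. Finally $\|\cG(u)\|_{L^2}\leq c\|d\cG(u)\|_{L^2}\leq c\|K\|$ by the Poincar\'e inequality.
\end{proof}

Along a solution of \eqref{scalar} which stays in $\cB$, inequality \eqref{LS} gives
\begin{equation}\label{decay}
\frac d{dt}\cE\leq-c\,|\cE|^{2-2\sigma}.
\end{equation}
Suppose moreover that $\cE\geq0$ on $\cB$. Then $-\frac d{dt}\cE^\sigma\geq c\|K\|$ while $\cE>0$, and the solution is stationary once $\cE=0$. Since $\p_tdu=\alpha_K$, we obtain
\begin{equation}\label{length}
\|du(t_2)-du(t_1)\|_{L^2}\leq c\,\cE(u(t_1))^\sigma\qquad(t_1\leq t_2).
\end{equation}

\section{Estimates under a density bound}

In this section, we show that an admissible Lagrangian in a thin tube becomes a small graph after a definite time.

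\subsection{A Liouville theorem}
For $x,y$ in a Euclidean space and $s>0$, put $\Phi_{x,s}(y)=(4\pi s)^{-n/2}e^{-|y-x|^2/4s}$. We refer to \cite{SimGMT} for varifolds, Allard's theorem and dimension reduction.

\begin{lemma}\label{liouville}
Let $\Gamma_t\subset\C^n$, $t\leq0$, be a smooth properly immersed Lagrangian mean curvature flow with exact mean curvature forms. If $\int_{\Gamma_t}\Phi_{x,s}\leq\Theta'<\Theta_n$ for all $x,s,t$, then $B=0$ on $\Gamma_0$.
\end{lemma}

\begin{proof}
We may assume $0\in\Gamma_0$. By Huisken's monotonicity formula \cite{Hui} and the compactness of integral Brakke flows \cite{Ilm}, a sequence of parabolic blow-downs $\Gamma^j_t$ converges to a flow $\sqrt{-t}\,V$. Here $V$ is a nonzero integral varifold with $H=-x^\perp/2$, and it satisfies the same Gaussian bound.

Call a point of the support regular if $V$ is a smooth submanifold of multiplicity one near it. Since $\Theta'<2$, the density is one almost everywhere, so almost every point is regular by Allard's theorem. Monotonicity and White's local regularity theorem \cite{Whi}, applied to $\Gamma^j_{-1}$, show:
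\begin{quote}
$(*)$ The support of $V$ is a local Hausdorff limit of smooth properly immersed Lagrangians without boundary, and near each regular point the convergence is smooth and one-sheeted.
\end{quote}
The Gaussian bound passes to tangent cones. So does $(*)$, by Allard's theorem and a diagonal argument.

We claim that $V$ has no singular point. Otherwise, taking tangent cones repeatedly at singular points gives a stationary cone $\cC\times\R^{n-m}$ whose singular set is exactly $\{0\}\times\R^{n-m}$. It has density at most $\Theta'$ and satisfies $(*)$. We distinguish three cases.
\begin{itemize}
\item If $m=0$, it is a plane of multiplicity at least two. This contradicts $\Theta'<2$.
\item If $m=1$, then $\cC$ consists of fewer than four rays. Being stationary and singular, it consists of exactly three. Intersect a close approximating submanifold from $(*)$ with $D\times\{v\}$, where $D$ is the closed unit ball of $(\R^{n-1})^\perp$ and $v\in\R^{n-1}$ is small and generic. The result is a compact $1$-manifold with three boundary points, which is impossible.
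\item Let $m\geq2$. The tangent planes are Lagrangian, and contain $\R^{n-m}$ and the position vector. So $\cC$ is a Lagrangian cone in $(\R^{n-m}\oplus J\R^{n-m})^\perp=\C^m$. Its link is a smooth embedded minimal Legendrian. It is connected, because each component contributes at least $1$ to the density. It is not totally geodesic, so $m\geq3$. Hence the density is at least $\Theta_n$, a contradiction.
\end{itemize}

Thus $V$ is a smooth properly embedded Lagrangian self-shrinker with Euclidean volume growth, and $\Gamma^j_{-1}\to V$ smoothly on compact sets. The periods of $\alpha_H$ vanish in the limit, so $JH=\nabla\theta$ for a function $\theta$ on $V$. Taking the divergence of $\nabla\theta=-\frac12(Jx)^\top$ gives $\Delta\theta=\frac12\langle x,\nabla\theta\rangle$, that is, $\Div(e^{-|x|^2/4}\nabla\theta)=0$. Multiply by $\arctan\theta$ and a cutoff function, and integrate. Since $|\nabla\theta|\leq|x|/2$, the cutoff error tends to zero, and
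\[
\int_V\frac{|\nabla\theta|^2}{1+\theta^2}\,e^{-|x|^2/4}=0 .
\]
So $x^\perp=-2H=0$. Hence $V$ is a smooth cone, that is, a plane.

The nonincreasing quantity $\int_{\Gamma_t}\Phi_{0,-t}$ therefore tends to $1$ as $t\to-\infty$. Its limit as $t\to0$ is at least $1$, so it is constant. Hence the flow is self-similar and coincides with $V$.
\end{proof}

\subsection{Curvature estimate}

\begin{proposition}\label{curv}
Let $Q$ be a compact subset of a K\"ahler manifold satisfying \eqref{almE}, and embed a neighbourhood of $Q$ isometrically in a Euclidean space. Given $\Theta<\Theta'<\Theta_n$ and $r>0$, there are $\tau_0\in(0,1]$ and $c>0$ with the following property. If a GLMCF $\Gamma_t$ starts from a $(\Theta,r)$-admissible Lagrangian, then for $0<t\leq\tau_0$, as long as it exists and stays in $Q$,
\begin{equation}\label{gauss}
\int_{\Gamma_t}\Phi_{x,s}\leq\Theta'\quad\text{for all $x$ and all $s\leq\tau_0$},\qquad\text{and}\qquad|B|^2\leq\frac ct .
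\end{equation}
\end{proposition}

\begin{proof}
Covering $Q$ by balls of radius $r$ bounds $\Vol(\Gamma_0)$. As $\varrho\to0$, the part of $Q$ in a Euclidean ball of radius $\varrho$ lies in a geodesic ball of radius $(1+o(1))\varrho$. Integrating the density bound over the superlevel sets of $\Phi_{x,s}$ therefore gives $\int_{\Gamma_0}\Phi_{x,s}\leq\Theta+o(1)$ as $s\to0$, uniformly in $x$ and $\Gamma_0$. In the Euclidean space, $\Gamma_t$ moves by its mean curvature plus a bounded normal field. The monotonicity formula thus gives
\[
\int_{\Gamma_t}\Phi_{x,s}\leq e^{ct}\int_{\Gamma_0}\Phi_{x,s+t}.
\]
This proves the first inequality for small $\tau_0$.

Suppose that the second inequality fails for every $c$. Then there are flows as in the statement, on intervals $[0,T_j]\subset[0,\tau_0]$, for which the maximum of $t|B|^2$ tends to infinity. Let it be attained at $(p_j,t_j)$, and rescale parabolically about this point by the factor $b_j=|B|(p_j,t_j)\to\infty$. The rescaled flows satisfy $|B|^2\leq2$ on $[-t_jb_j^2/2,0]$.

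By the interior estimates and the first inequality, a subsequence converges smoothly to a properly immersed ancient Lagrangian mean curvature flow in $\C^n$. Its Gaussian integrals are at most $\Theta'$, and $|B|=1$ at some point at time $0$. The periods of its mean curvature form are limits of periods of $\alpha_K$, so they vanish. This contradicts Lemma \ref{liouville}.
\end{proof}

\subsection{Distance estimate and graphicality}
For a flow in $U$, put $D(t)=\max_{\Gamma_t}\dist(\cdot,L_0)$. As in \cite{TW,LS}, we use the squared distance as a barrier.

\begin{lemma}\label{barrier}
There are $\eta_0,c_0>0$ such that $\overline{U_{\eta_0}}$ is compact and $e^{-c_0t}D(t)$ is nonincreasing along any GLMCF in $U_{\eta_0}$.
\end{lemma}

\begin{proof}
The function $\psi=\dist(\cdot,L_0)^2$ is smooth near $L_0$, and along the flow
\[
(\p_t-\Delta_f)\psi=-\tr_{T\Gamma_t}\Nab^2\psi-n\,g(\Nab f,\Nab\psi).
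\]
Consider a point $\exp(\varrho\nu)$, where $\nu$ is a unit normal of $L_0$ with principal curvatures $\kappa_i$. There $\Nab^2\psi$ has $n$ eigenvalues $2+O(\varrho)$ and $n$ eigenvalues $-2\varrho\kappa_i+O(\varrho^2)$. Its trace over any $n$-plane is at least the sum of the latter. Hence
\[
(\p_t-\Delta_f)\psi\leq2\varrho\,g(K_{L_0},\nu)+c\varrho^2=c\psi ,
\]
and the maximum principle applies.
\end{proof}

\begin{proposition}\label{smoothing}
Let $\Theta<\Theta_n$ and $r>0$. There are $\tau\in(0,1]$ and constants $c_k$ such that, for every $C^\infty$-neighbourhood $\cU$ of $0$, the following holds for all sufficiently small $\eta>0$. Suppose that $\Gamma_0$ is $(\Theta,r)$-admissible and that its flow lies in $U_\eta$ for $0\leq t\leq T$, where $T=0$ is allowed. Then the flow exists up to time $T+\tau$, and
\[
\Gamma_t=L_{u(t)},\qquad u(t)\in\cU,\qquad\|u(t)\|_{C^k}\leq c_k\qquad(\tau\leq t\leq T+\tau,\ k\geq1).
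\]
\end{proposition}

\begin{proof}
Increasing $\Theta$, decreasing $r$ and shrinking $\cU$, we may assume that $L_u$ is $(\Theta,r)$-admissible for all $u\in\cU$. Take $\tau_0$ from Proposition \ref{curv} for $Q=\overline{U_{\eta_0}}$, and put $\tau=\tau_0/2$.

Let $\Gamma_0\subset U_\eta$ with $\eta$ small. By Lemma \ref{barrier} and Proposition \ref{curv}, the flow exists on $[0,2\tau]$ and $D(t)\leq e^{c_0}\eta$ there. On $[\tau,2\tau]$, all derivatives of $B$ are bounded independently of $\eta$. So for any sequence of such slices $\Gamma_t$ with $\eta\to0$, intrinsic balls of a fixed small radius subconverge smoothly to open subsets of $L_0$.

It follows that for small $\eta$ the bundle projection $\Gamma_t\to L$ is a covering, whose sheets tend smoothly to $L_0$ as $\eta\to0$. The first inequality in \eqref{gauss}, with $x\in L_0$ and $s$ small and fixed, shows that there is only one sheet. By Lemma \ref{graph}, $\Gamma_t=L_{u(t)}$. Thus $u(t)\in\cU$ for $\tau\leq t\leq2\tau$, with uniform $C^k$ bounds. Now repeat the argument from each of the times $\tau,2\tau,\dots$ which do not exceed $T$.
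\end{proof}

\section{Convergence result I}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $(M,\omega,J)$ be a K\"ahler manifold with $\rho=C\omega+ndd^cf$ and $C>0$. Let $L_0$ be a compact connected immersed $f$-minimal Lagrangian.
\begin{enumerate}
\item $L_0$ is exponentially stable if and only if it is Hamiltonian $f$-stable and integrable.
\end{enumerate}
Suppose in addition that $e^{2f}g$ is real analytic.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $L_0$ is locally minimizing, then it is dynamically stable, and the flows converge at the rate $O(t^{-\beta})$ for some $\beta>0$. Otherwise $L_0$ is dynamically unstable.
\item If $L_0$ is locally minimizing but not integrable, then there is a GLMCF $L_{u(t)}$ which converges smoothly to $L_0$ and satisfies $D(t)\geq c/t$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} Assume that $L_0$ is Hamiltonian $f$-stable and integrable, or that it is locally minimizing and $e^{2f}g$ is analytic. By Lemma \ref{loj}, $\cE\geq0$ and \eqref{LS} hold on a ball $\cB$. Let $\Theta,r,\eta$ be given. We decrease $\eta$ so that Proposition \ref{smoothing} applies with $\cU=\cB\cap C^\infty$.

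Let $\Gamma_0\subset U_\epsilon$ be admissible. For small $\epsilon$, Lemma \ref{barrier} and Proposition \ref{smoothing} show that the flow exists and lies in $U_\eta$ on $[0,\tau]$. Moreover $u(\tau)\to0$ in $C^\infty$ as $\epsilon\to0$, uniformly in $\Gamma_0$.

Suppose that the flow lies in $U_\eta$ on $[0,T]$, with $T\geq\tau$. Then it exists up to $T+\tau$, and $u(t)\in\cB$ on $[\tau,T+\tau]$. On this interval \eqref{length} gives
\[
\|du(t)\|_{L^2}\leq\|du(\tau)\|_{L^2}+c\,\cE(u(\tau))^\sigma .
\]
The right-hand side does not depend on $T$ and tends to zero with $\epsilon$. Interpolating with $\|u(t)\|_{C^2}\leq c_2$, we see that the flow lies in $U_\eta$ on $[0,T+\tau]$, provided $\epsilon$ is small independently of $T$. By induction it exists and stays in $U_\eta$ for all time.

By \eqref{decay}, $\cE(u(t))$ is $O(e^{-ct})$ if $\sigma=1/2$, and $O(t^{-1/(1-2\sigma)})$ if $\sigma<1/2$. By \eqref{length}, $du(t)$ converges in $L^2$ at the rate $\cE(u(t))^\sigma$. Interpolation with the uniform bounds $c_k$ gives convergence in every $C^k$ at the rate $\cE(u(t))^{\sigma/2}$. The limit is a fixed point of $S$, hence $f$-minimal. This proves the stability assertions in (1) and (2).

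\smallskip
\emph{Step 2: instability.} Let $e^{2f}g$ be analytic, and suppose that there are $u_j\to0$ in $C^\infty$ with $\cE(u_j)<0$. For large $j$, the graphs $L_{u_j}$ are admissible for a fixed pair $(\Theta,r)$. Take $\cB$ from Lemma \ref{loj} and $\eta$ as in Step 1. If the flow from $L_{u_j}$ never leaves $U_\eta$, then by Proposition \ref{smoothing} it exists for all time, and $u(t)\in\cB$ for $t\geq\tau$. By \eqref{decay},
\[
\frac d{dt}\cE(u(t))\leq-c\,|\cE(u_j)|^{2-2\sigma}\qquad(t\geq\tau).
\]
The weighted volume would then become negative. This completes the proof of (2).

\smallskip
\emph{Step 3: necessity in \textup{(1)}.} Let $L_0$ be exponentially stable. Apply Definition \ref{dyn} and Proposition \ref{smoothing} to the flow from $L_{S(u)}$. They show that, given any ball about $0$ in $X$, the orbit $\{S^k(u)\}_{k\geq0}$ of every sufficiently small $u\in X$ stays in this ball and converges at the rate $O(e^{-\beta k})$.

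Suppose $\lambda_1<C$. Write $u=u_++u_-$, where $u_+$ is the component in the eigenspaces with eigenvalue less than $C$. Then $DS(0)$ expands $u_+$ by a factor at least $q>1$, and does not expand $u_-$. Near $0$, the map $S$ therefore preserves the cone $\|u_+\|_X\geq\|u_-\|_X$, and multiplies $\|u_+\|_X$ there by at least $(1+q)/2$. Nonzero orbits in this cone leave a fixed ball, a contradiction. So $L_0$ is Hamiltonian $f$-stable.

Suppose that $L_0$ is not integrable, and take $W$ and $u_j$ from Lemma \ref{center}. Choose $\delta>0$ with $1-\delta>e^{-\beta}$. The map $R=S-\mathrm{id}$ is $\delta$-Lipschitz on a neighbourhood of $0$ in $W$, and for large $j$ the orbit of $u_j$ stays in this neighbourhood. Along the orbit $\|R(S(u))\|_X\geq(1-\delta)\|R(u)\|_X$, so
\[
\|S^{k+1}(u_j)-S^k(u_j)\|_X\geq(1-\delta)^k\|R(u_j)\|_X .
\]
Since $R(u_j)\neq0$, this contradicts the rate $O(e^{-\beta k})$. Thus (1) is proved.

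\smallskip
\emph{Step 4: a slow solution.} Under the assumptions of (3), $L_0$ is Hamiltonian $f$-stable, so Lemma \ref{center} applies. Put $W_\delta=\{u\in W:\|u\|_X\leq\delta\}$. Choose $\delta$ so small that $W_{2\delta}$ is compact, $S$ is injective on it, $(S|_W)^{-1}$ maps $W_\delta$ into $W_{2\delta}$, and solutions starting in $W_{2\delta}$ stay in $\cB$ for unit time.

We have $\cE(u_j)>\cE(S(u_j))\geq0$. Iterate $(S|_W)^{-1}$ starting from $u_j$. While the iterates lie in $W_\delta$, each step increases $\cE$ by at least $c\,\cE(u_j)^{2-2\sigma}$, by \eqref{decay}. As $\cE$ is bounded on $W_\delta$, the iterates leave $W_\delta$. So there are $v_j\in W_{2\delta}\setminus W_\delta$ and $k_j\geq1$ with
\[
S^k(v_j)\in W_\delta\quad(1\leq k\leq k_j),\qquad S^{k_j}(v_j)=u_j .
\]
Since $u_j\to0$, we have $k_j\to\infty$. Pass to a subsequence with $v_j\to v\neq0$. Then $S^k(v)\in W_\delta\setminus\{0\}$ for all $k\geq1$, and $\cE(S^k(v))\to0$ by \eqref{decay}. For $k\leq k_j$, \eqref{length} gives $\|dS^k(v_j)-du_j\|_{L^2}\leq c\,\cE(S^k(v_j))^\sigma$. Letting $j\to\infty$, we obtain
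\[
\|dS^k(v)\|_{L^2}\leq c\,\cE(S^k(v))^\sigma .
\]
Hence $a_k=\|S^k(v)\|_X$ tends to zero, and the flow from $L_{S(v)}$ converges smoothly to $L_0$.

The map $S|_W$ is $C^2$ with derivative the identity at $0$, so $a_{k+1}\geq a_k-ca_k^2$. For large $k$ this gives $a_{k+1}^{-1}\leq a_k^{-1}+2c$, and so $a_k\geq c'/k$. The norms $\|u\|_X$ and $\|du\|_{C^0}$ are comparable on $W$. Thus $D(t)\geq c/t$ at large integer times, and by Lemma \ref{barrier} at all large times.
\end{proof}

\section{Convergence result II}

In this section, no $f$-minimal Lagrangian is given in advance. We show that, for $C>0$, the pointwise curvature bound in \cite[Theorem 6.1]{KK} can be exchanged for the density bound.

\begin{theorem}\label{uniform}
Let $M$ be a compact K\"ahler manifold satisfying \eqref{almE}, and let $\Theta<\Theta_n$, $r>0$ and $\delta>0$. There is $\epsilon=\epsilon(M,\Theta,r,\delta)>0$ with the following property. If $\Gamma$ is a connected $(\Theta,r)$-admissible Lagrangian in $M$ with
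\[
\lambda_1(\Gamma)\geq C+\delta,\qquad\int_\Gamma|K|^2d\mu_f\leq\epsilon,
\]
then GLMCF from $\Gamma$ exists for all time and converges exponentially fast to an $f$-minimal Lagrangian.
\end{theorem}

\begin{proof}
Suppose that $\Gamma^j$ are counterexamples with $\|K\|\to0$. Their volumes are bounded by a covering argument. By Proposition \ref{curv}, their flows exist on $[0,\tau_0]$ and satisfy \eqref{gauss}. Normalize $\theta$ to have mean zero at $t=0$, so that $\int_{\Gamma^j}\theta^2d\mu_f\leq C^{-1}\|K\|^2\to0$. By \eqref{evol},
\[
\frac d{dt}\int_{\Gamma^j_t}\theta^2d\mu_f\leq-2\|K\|^2+2C\int_{\Gamma^j_t}\theta^2d\mu_f ,
\]
and therefore
\begin{equation}\label{energy}
\int_0^{\tau_0}\|K\|^2dt\to0 .
\end{equation}
On $[\tau_0/2,\tau_0]$, a subsequence of the flows converges smoothly after reparametrization. By \eqref{energy}, the limit is a static compact connected $f$-minimal Lagrangian $L_0$. It is embedded by \eqref{gauss}.

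For $\varphi\in C^\infty(M)$ we have
\[
\Big|\frac d{dt}\int_{\Gamma^j_t}\varphi\,d\mu_f\Big|\leq\|\varphi\|_{C^1}\int_{\Gamma^j_t}\big(|K|+|K|^2\big)d\mu_f .
\]
By \eqref{energy}, the weighted measures of the initial Lagrangians $\Gamma^j$ also converge weakly to that of $L_0$. Now let $\varphi$ be an extension of a first eigenfunction of $L_0$ with vanishing normal derivatives, and let $m_j$ be its mean on $\Gamma^j$. Then $m_j\to0$, and
\[
(C+\delta)\int_{\Gamma^j}(\varphi-m_j)^2d\mu_f\leq\int_{\Gamma^j}|\Nab\varphi|^2d\mu_f .
\]
In the limit, $\lambda_1(L_0)\geq C+\delta$. So $L_0$ is Hamiltonian $f$-stable and $E=0$. Theorem \ref{main} (1) then applies to $\Gamma^j_{\tau_0}$ for large $j$, a contradiction.
\end{proof}

\section{Examples: Sharpness of the hypotheses}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are real analytic $g$ and $f$ on $\C P^1$, satisfying \eqref{almE}, for which the equator is locally minimizing but not integrable. Thus Theorem \ref{main} \textup{(3)} is not vacuous.
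\item There are smooth $g$ and $f$ on $\C P^1$, satisfying \eqref{almE}, for which the equator minimizes $\Vol_f$ among all embedded exact curves and is dynamically unstable.
\item Let $L_0$ be the product of the equators in a product of $n$ unit spheres. It is Hamiltonian stable and integrable. For every $\Theta>2$ there are $r,\eta>0$ such that every $U_\epsilon$ contains a $(\Theta,r)$-admissible Lagrangian for which the conclusion of Definition \ref{dyn} \textup{(1)} fails.
\end{enumerate}
\end{theorem}

\subsection{Weights on the sphere}
Let $g_0$ be the unit round metric on $S^2$, with Laplacian $\Delta_0$ and length element $ds_0$. Let $h\geq0$ be a smooth function which vanishes on the equator $L_0$ and whose $g_0$-Hessian has operator norm less than $1/2$. Define $g$ and $f$ by
\[
g=(1-\Delta_0h)g_0,\qquad e^{2f}g=e^{2h}g_0 .
\]
The Ricci form of $e^{2f}g$ equals both $\rho-dd^cf$ and $\omega$, so \eqref{almE} holds with $C=1$. We have $\Vol_f(\gamma)=\int_\gamma e^hds_0$, and $L_0$ is $f$-minimal with $\Vol_f(L_0)=2\pi$.

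\begin{lemma}\label{iso}
An embedded exact closed curve $\gamma$ of $g_0$-length $\ell$ satisfies
\[
\Vol_f(\gamma)^2\geq4\pi^2+\ell\int_\gamma h\,ds_0 .
\]
\end{lemma}

\begin{proof}
By the Gauss--Bonnet theorem for $e^{2f}g$, the curve bounds a disc on which $\int\omega=2\pi$. The $g_0$-area $A$ of this disc therefore satisfies $|A-2\pi|\leq\int_\gamma|dh|_{g_0}ds_0$. Since $h\geq0$, Taylor's formula along geodesics gives $|dh|_{g_0}^2\leq h$. Hence $(A-2\pi)^2\leq\ell\int_\gamma h\,ds_0$. The isoperimetric inequality on $S^2$ reads $\ell^2\geq4\pi^2-(A-2\pi)^2$. Combine these inequalities with $\Vol_f(\gamma)^2\geq\ell^2+2\ell\int_\gamma h\,ds_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(1)}]
Take $h=\epsilon z^4$, where $z$ is the height function and $\epsilon>0$ is small. Along $L_0$ we have $g=g_0$ and $f=0$, so $\dim E=2$. By Lemma \ref{iso}, $\cE(u)>0$ for all small $u\neq0$. If $L_0$ were integrable, $\cE$ would vanish on the surface $Z$ near $0$.
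\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(2)}]
For $j\geq10$, let $P_j$ be the point of latitude $2^{-j}$ on a fixed meridian. Let $(\varrho_j,\psi_j)$ be $g_0$-polar coordinates about $P_j$, with $\psi_j=0$ pointing east. Fix a nonzero smooth function $\chi\geq0$ supported in $(1,2)$, and put
\[
h=\sum_jh_j,\qquad h_j=\epsilon_j\,\chi(4^j\varrho_j)(1-\sin2\psi_j).
\]
The supports are disjoint and miss $L_0$. If the $\epsilon_j>0$ are small enough, then $h$ is smooth and satisfies the Hessian bound. By Lemma \ref{iso}, $L_0$ is minimizing.

Consider a graph over $L_0$ of sufficiently small slope which passes through $P_j$. It has positive distance from the support of $h-h_j$, and $\cos2\psi_j>0$ wherever it meets the support of $h_j$. The required bound on the slope does not depend on $j$. Rotation about $P_j$ changes its weighted length at the rate
\[
-2\epsilon_j\int e^{h_j}\chi(4^j\varrho_j)\cos2\psi_j\,ds_0<0 .
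\]
So no such graph is $f$-minimal.

Let $\gamma^j$ be the great circle through $P_j$ in the direction $\psi_j=0$. The rotation by $\pi$ about $P_j$ preserves $h_j$ and $\gamma^j$, and exchanges the two sides of $\gamma^j$. For the structure defined by $h_j$ alone, $\gamma^j$ is therefore exact, and its flow passes through $P_j$ at all times. By the previous paragraph and uniqueness, the same holds for the structure defined by $h$, as long as the flow is a graph of small slope. In particular $\gamma^j=L_{u_j}$ with $u_j\to0$ in $C^\infty$.

Fix a small $\eta$, and suppose that for some large $j$ this flow never leaves $U_\eta$. By Proposition \ref{smoothing}, and continuous dependence on $[0,\tau]$, it exists for all time as a graph of small slope with bounded $C^k$ norms. Since $\int_0^\infty\|K\|^2dt<\infty$, it subconverges to an $f$-minimal graph of small slope through $P_j$. We have seen that no such graph exists.
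\end{proof}

\subsection{The density bound}

\begin{proof}[Proof of Theorem \ref{sharp} \textup{(3)}]
Here $\lambda_1=C=1$ and $\dim E=2n$. The products of great circles show that $L_0$ is integrable.

First let $n=1$. Near the equator use the coordinate $w=x+\sqrt{-1}y$, where $x$ is longitude and $y$ is latitude. Given $\delta,\epsilon>0$, choose a smooth function $a$ on $[0,\infty)$ with $a=\pi$ near $0$, $a=0$ on $[\epsilon/2,\infty)$ and $|sa'(s)|\leq\delta$. Let $\gamma$ be the smooth immersed closed curve formed by the arc
\[
w(s)=s\exp\big(\sqrt{-1}\,\mathrm{sgn}(s)\,a(|s|)\big),\qquad|s|\leq\pi/2,
\]
and its antipodal image. It lies in $U_\epsilon$. It is exact, because the antipodal map reverses the sign of the geodesic curvature.

We have $|w(s)|=|s|$ and $|w'|\leq\sqrt{1+\delta^2}$. So each half of the arc has Euclidean length at most $2\varrho\sqrt{1+\delta^2}$ in any disc of radius $\varrho$. Hence, once $\delta$ and $r$ are fixed small enough in terms of $\Theta-2$, the curve $\gamma$ is $(\Theta,r)$-admissible for all small $\epsilon$.

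The flow preserves the symmetry $w(-s)=-\overline{w(s)}$. While it is smooth and stays in a thin band $U_\eta$, the point $s=0$ thus stays on the meridian $x=0$, with tangent orthogonal to this meridian. That tangent points west at $t=0$, and so at all later times. But $\gamma$ is homotopic in the band to the equator traversed eastward, and a closed geodesic in the band in this class points eastward everywhere. So the flow cannot stay in $U_\eta$ and converge smoothly.

For general $n$, take the product of $\gamma$ with $n-1$ equators. Its flow is the product flow, and the density bound follows from Fubini's theorem after decreasing $\delta$ and $r$.
\end{proof}

\end{document}
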